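\documentclass[aps,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Exact triple point region of Born-Infeld AdS black holes in Einstein-Gauss-Bonnet gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With the cosmological constant taken as a pressure, we derive the phase diagram of Born-Infeld AdS black holes in 4D Einstein-Gauss-Bonnet gravity for all positive couplings $\alpha,\beta$ and charges $Q$. We prove that there are at most three critical points and at most one triple point. For each $\alpha\beta/Q$ below an algebraic threshold, the triple point exists on a single interval of $\beta Q$, bounded by critical end points. This interval is strictly smaller than the one with three critical points, with which it had been identified numerically. It tends to $0.4173<\beta Q<1/2$ as $\alpha\to0$, and it closes at a tricritical point with $\alpha\approx0.04624\,Q^2$, $\beta\approx0.28900/Q$ and exponents $(0,1/4,1,5)$. We also treat all higher dimensions. Triple points occur exactly for $D=4,6,7$, and four black hole phases never coexist. The case $D=7$ has no counterpart in the Maxwell or Einstein limit.
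\end{abstract}

\maketitle

\section{Introduction}

Phase transitions of anti-de Sitter (AdS) black holes, beginning with the Hawking-Page transition \cite{HP}, describe strongly coupled matter through the AdS/CFT correspondence \cite{Mal,Wit}. Once $P=-\Lambda/8\pi$ is counted as a thermodynamic variable \cite{KRT}, the small/large transition of a charged black hole takes the form known from the Van der Waals fluid \cite{KM}. Triple points, where small, intermediate and large black holes coexist, were then found for rotating black holes \cite{AKMS}. Still more phases can coexist in suitable nonlinear electrodynamics \cite{TWM}.

Higher curvature terms are another source of triple points. In Einstein-Gauss-Bonnet (EGB) gravity with a Maxwell field, one appears for a window of charges in $D=6$, and none was found in other dimensions \cite{WL,FKMS}. A rescaling of the coupling gives a nontrivial $D\to4$ limit \cite{GL}, whose spherical solutions also solve a scalar-tensor theory \cite{LP,HKMP}. Born-Infeld (BI) electrodynamics \cite{BI} by itself produces a reentrant transition in $D=4$ \cite{GKM}, but only Van der Waals behavior in $D\ge5$ \cite{ZZW}.

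The two corrections together were studied numerically in $D=5,6$ by Sherkatghanad et al.\ \cite{SMMH}, who observed a triple point in $D=6$. For the 4D solution of Ref.~\cite{YGWL}, Zhang, Zou and Zhang \cite{ZZZ} discovered a triple point as well. They located its parameter region by numerically counting critical points, and found that it closes at $\alpha=0.04601$, $\beta=0.28935$ for $Q=1$. The same region underlies the later topological classification of Yerra and Bhamidipati \cite{YB}. Counting critical points, however, does not decide whether three phases coexist. That requires a comparison of free energies, which here contain elliptic integrals.

In this paper we carry out this comparison analytically for all parameter values. The key step is that the global stability of each critical point changes monotonically with $\beta Q$. This gives the true triple point region, which differs from that of Ref.~\cite{ZZZ}. The same method decides in which dimensions a triple point can occur, and reveals one in $D=7$.

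Section~\ref{s2} sets up the thermodynamics in any dimension and gives a criterion for a triple point. Section~\ref{s3} solves the four dimensional problem (Theorem~\ref{T1}), and Sec.~\ref{s4} treats $D\ge5$ (Theorem~\ref{T2}). We conclude in Sec.~\ref{s5}.

\section{Solution and thermodynamics of Born-Infeld AdS black holes}\label{s2}

In $D=n+2$ dimensions the action is
\begin{equation}
{\cal I}=\frac1{16\pi}\int d^Dx\sqrt{-g}\Big[R-2\Lambda+\frac{\alpha\,{\cal L}_{GB}}{(D-3)(D-4)}
+4\beta^2\Big(1-\sqrt{1+\frac{F_{\mu\nu}F^{\mu\nu}}{2\beta^2}}\Big)\Big],
\end{equation}
with $\Lambda=-n(n+1)/2l^2$ and $D=4$ understood as a limit. We take $\alpha,\beta,Q>0$. The static black hole with a spherical horizon of radius $r_+$ has \cite{Wil,SMMH,YGWL}
\begin{align}
M&=\frac{n\Omega_n}{16\pi}\Big(r_+^{n-1}+\alpha r_+^{n-3}+\frac{r_+^{n+1}}{l^2}\Big)
+\frac{\Omega_n\beta^2}{4\pi}\int_{r_+}^\infty\Big(\sqrt{1+\frac{Q^2}{\beta^2r^{2n}}}-1\Big)r^n dr,\\
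\frac{dS}{dr_+}&=\frac{n\Omega_n}{4}\,r_+^{n-1}\Big(1+\frac{2\alpha}{r_+^2}\Big),\qquad
V=\frac{\Omega_nr_+^{n+1}}{n+1}.
\end{align}
Here $\Omega_n$ is the area of the unit sphere and $Q/r^n$ is the electric displacement. The additive constant in $S$ plays no role. The AdS vacuum exists for $4\alpha\le l^2$.

We introduce the length $b=(Q/\beta)^{1/n}$ and set
\begin{equation}
x=\frac1u=\frac{r_+}{b},\quad a=\frac{\alpha}{b^2},\quad q=\frac{4\beta^2b^2}{n},\quad t=4\pi bT,\quad p=\frac{16\pi b^2P}{n}.
\end{equation}
In four dimensions $a=\alpha\beta/Q$ and $q=2\beta Q$. The vacuum bound becomes $ap\le(n+1)/4$. It can only cut off the top of a phase diagram, and we check it separately.

At fixed charge, let $G(x)$ be the off-shell Gibbs energy $M-TS$ \cite{LW}, in units of $n\Omega_nb^{n-1}/16\pi$. Then
\begin{equation}\label{G}
\partial_xG=x^n\,[\,p-\Pi(u,t)\,],\qquad
\Pi=t\sigma(u)-(n-1)u^2-(n-3)au^4+q\epsilon(u),
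\end{equation}
where $\sigma=u+2au^3$ and $\epsilon=\sqrt{1+u^{2n}}-1$. Black holes are the stationary points of $G$, and $p=\Pi$ is the equation of state. For $n=2$ it is that of Ref.~\cite{ZZZ}. The equilibrium phases are the global minimizers of $G$. A minimizer is always an outermost horizon, since $M(r)-M(r_+)\ge T[S(r)-S(r_+)]>0$ for $r>r_+$.

\subsection{Critical points}

Throughout we write
\begin{equation}
y=u^2,\qquad w=ay,\qquad z=y^n,
\end{equation}
and $h_1=1+6w$, $h_2=u[n-1+2(n-3)w]$, $h_3=u^{2n-1}/\sqrt{1+z}$. Then
\begin{equation}\label{ts}
\partial_u\Pi=\sigma'\,(t-t_s),\qquad t_s=\chi\,(\kappa-q),\qquad
\chi=\frac{\epsilon'}{\sigma'}=\frac{nh_3}{h_1},\qquad\kappa=\frac{2h_2}{nh_3}.
\end{equation}
By a critical point we mean a stationary point of the spinodal temperature $t_s(u)$ with $t_s>0$.

Wherever $\kappa>0$,
\[
\frac{u\kappa'}{\kappa}=\frac{4(n-3)w}{n-1+2(n-3)w}+\frac{nz}{1+z}-2(n-1)<0 .
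\]
As $u$ grows, $\kappa$ falls from $+\infty$. It becomes negative for $n=2$, tends to $a$ for $n=4$, and tends to $0$ otherwise. Thus $t_s$ is positive exactly on a finite interval $(0,u_0)$ and vanishes at its ends. The one exception is $n=4$ with $q\le a$, which we exclude until Sec.~\ref{s4}.

Differentiation gives
\begin{equation}\label{qhat}
t_s'=\frac{2A}{h_1^2}-q\chi'=\chi'\,(\hat q-q),\qquad
\chi'=\frac{nu^{2n-2}K}{h_1^2(1+z)^{3/2}},\qquad
\hat q=\frac{2A(1+z)^{3/2}}{n\,y^{n-1}K},
\end{equation}
with
\begin{equation}
A=n-1-12w+12(n-3)w^2,\qquad K=2n-1+(n-1)z+6w\,[2n-3+(n-3)z].
\end{equation}
At a stationary point $\chi'(\kappa-q)=-\chi\kappa'$, so $t_s$ has the sign of $K$ if $\kappa>0$. Moreover $A>0$ implies $K>0$ and $\kappa>0$. Hence \emph{the critical points are exactly the solutions of $\hat q(u)=q$ with $A>0$}. The maxima of $t_s$ lie where $\hat q$ decreases.

To find the sign of $\hat q'$, let $[\cdots]$ denote Wronskians with respect to $\theta=u\,d/du$. Then
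\[
\hat q=\frac2n\frac{[h_1,h_2]}{[h_1,h_3]},\qquad
\theta\hat q=-\frac2n\frac{h_1[h_1,h_2,h_3]}{[h_1,h_3]^2}.
\]
We have $\theta h_3=\mu h_3$ and $\theta^2h_3=\nu h_3$, with $\mu=2n-1-nz/(1+z)$ and $\nu=\mu^2-2n^2z/(1+z)^2$. Expanding the determinant gives
\[
\frac{[h_1,h_2,h_3]}{uh_3}=(n-1)(\nu-\mu)-12w(\nu-3\mu+n-1)+12(n-3)w^2(\nu-5\mu+6).
\]
After multiplication by $(1+z)^2$, we find that $\hat q'$ has the sign of $-W_n$, where
\begin{align}
W_n&=(n-1)c_0-12wc_1+12(n-3)w^2c_2,\label{W}\\
c_0&=(2n-1)(2n-2)+(2n-1)(n-4)z+(n-1)(n-2)z^2,\nonumber\\
c_1&=4n^2-9n+3+(2n-1)(n-6)z+(n-1)(n-3)z^2,\nonumber\\
c_2&=(2n-3)(2n-4)+(2n^2-21n+24)z+(n-3)(n-4)z^2.\nonumber
\end{align}

We also need a bound on the critical pressure. Insert $t=t_s$ in $\Pi$, and use $\epsilon<z/\sqrt{1+z}$ and $n(1+2w)\ge1+6w$. The latter holds for $n=2$ because $t_s>0$ requires $w<1/2$. The terms containing $q$ then have a negative sum, and
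\begin{equation}\label{pb}
ap_c<\frac{w\,[\,n-1+(n-7)w+2(n-3)w^2\,]}{1+6w}.
\end{equation}

\subsection{Coexistence of phases}

We use the convex envelope form of the Maxwell construction. Write $G=F_t(v)+pv$ with $v=x^{n+1}/(n+1)$. Then $F_t=F_0-ts(v)$ with $ds/dv=\sigma$, so $s$ is increasing and strictly concave. By Eq.~(\ref{ts}), $F_t''$ has the sign of $t-t_s$.

Call a radius \emph{stable} at $t$ if it minimizes $G$ globally for $p=\Pi(u,t)$, and \emph{strictly stable} if it is the only minimizer. Stability is a family of non-strict inequalities, so it is preserved under limits. For a critical point these words refer to its own temperature.

As $v\to\infty$ we have $F_t=o(v)$, and $F_t\to-\infty$ if $t>0$. A stable state therefore has $p\ge0$, and $p>0$ if $t>0$. For $t,p>0$ the minimizers exist and stay locally in a compact set, because $\Pi\to+\infty$ as $x\to0$ and $\Pi\to0$ as $x\to\infty$.

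At $t>0$ the unstable radii form bounded open intervals, which we call \emph{gaps}. The two ends of a gap are coexisting phases. A radius is strictly stable exactly when it is not in the closure of a gap. Four facts will be used.

(i) A radius stable at $t$ is strictly stable at every $t'>t$, since $F_{t'}-F_t$ is strictly convex. Gaps thus shrink as $t$ rises.

(ii) A radius that is strictly stable at $t>0$ and has $t_s<t$ remains stable at slightly lower temperatures. Indeed, it is a unique nondegenerate minimum, and adjusting $p$ keeps it stationary.

(iii) Every gap $J$ at temperature $t$ contains a strictly stable local maximum of $t_s$ with $t_s>t$. To see this, note that $t_s\le t$ at the ends of $J$ and $t_s>t$ somewhere inside. Let $c$ maximize $t_s$ on $J$. If $c$ were in the closure of a gap at the temperature $t_s(c)$, that gap would lie in $J$ by (i). It would contain a point with $t_s>t_s(c)$, which is impossible. It also follows that there is no gap at $t=\max t_s$, so global maxima of $t_s$ are strictly stable.

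(iv) No $u\le u_0$ is stable at $t=0$, because $\Pi(u,0)=-\int_0^u\sigma't_s\,du<0$.

\begin{lemma}\label{L1}
Suppose that $t_s$ has at most two local maxima in $(0,u_0)$. If only one is strictly stable, the phase diagram is a single first order line from the origin to that critical point. If two are strictly stable, there is exactly one triple point. One line joins it to the origin, and one joins it to each of the two critical points. All lines have $dp/dt>0$.
\end{lemma}

\noindent\textit{Proof.} A maximum $c$ lies in a gap whenever $t<t_s(c)$. If $c$ is strictly stable, this gap shrinks to $c$ as $t\uparrow t_s(c)$. By (iii) there are no other gaps. This settles the case of one strictly stable maximum.

Suppose there are two, $c$ and $c'$, with $t_s(c)\le t_s(c')$. Let $t_\tau$ be the lowest temperature at which some point of the closed interval between them is stable. It is attained, and it is positive by (iv). At $t=t_s(c)$ the points next to $c$ are strictly stable and have $t_s<t$, so (ii) gives $t_\tau<t_s(c)$.

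At $t_\tau$ the two maxima therefore lie in two different gaps. If these had no common end, the points between them would be strictly stable. Some would have $t_s<t_\tau$, and (ii) would contradict the definition of $t_\tau$. So three phases coexist at $t_\tau$. Below $t_\tau$ there is a single gap. Above it the middle phase is strictly stable by (i), so the two gaps have different pressures.

Finally, Clapeyron's equation gives $dp/dt=\Delta s/\Delta v>0$. The larger phase has $u<u_0$, so $0<p\le t\sigma(u_0)$ and the lowest line starts at the origin. \hfill$\square$

\section{Phase transitions in four dimensions}\label{s3}

\subsection{The region with three critical points}

For $n=2$,
\begin{equation}\label{q2}
\hat q=\frac{A\,(1+z)^{3/2}}{yK},\qquad A=1-12w-12w^2,\qquad K=3+z+6w(1-z).
\end{equation}
The condition $A>0$ means $w<(2\sqrt3-3)/6\approx0.077$. On this range $\hat q$ runs from $+\infty$ to $0$. Equation~(\ref{W}) becomes $W_2=6z(1-2w)\Delta$, with
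\begin{equation}
\Delta=\frac1{y^2}+2ay^3-g(ay),\qquad
g(w)=\frac{1-24w-20w^2}{1-2w}=17+10w-\frac{16}{1-2w}.
\end{equation}
On $[0,1/2)$ the function $g$ is decreasing and concave, with $g(0)=1$. Hence $\Delta$ is strictly convex in $y$ and strictly increasing in $a$. It diverges at both ends of $0<y<1/2a$. Its zeros require $g>0$, so they have $w<1/24$ and lie in the range $A>0$. They also have $y>1$.

The minimum of $\Delta$ is negative for small $a$ and positive for $a\ge1/24$. There is thus a unique threshold $a_*$. For $a\ge a_*$, $\hat q$ is strictly decreasing and there is one critical point for every $q$. For $a<a_*$, $\Delta$ has two simple zeros $y_-<y_+$. Then $\hat q$ falls to a minimum $q_-$ at $u_-=\sqrt{y_-}$, rises to a maximum $q_+$ at $u_+=\sqrt{y_+}$, and falls to zero. There are three critical points exactly when $q_-<q<q_+$.

The boundary $q=q_\pm$ is explicit, since $\Delta=0$ is quadratic in $z$ at fixed $w$:
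\begin{equation}\label{bd}
z=\frac{g\pm\sqrt{g^2-8w}}{4w},\qquad a=\frac{w}{\sqrt z},\qquad q=\hat q .
\end{equation}
Both $q_\pm$ decrease with $a$. Indeed $K>zA$, so that $\partial_w\ln(A/K)=-12(1+2w)/A+6(z-1)/K<0$.

At $a_*$ we have $\Delta=\partial_y\Delta=0$. These equations read $10wz=2g+wg'$ and $5/z=3g-wg'$. Multiplying them gives
\begin{equation}\label{sextic}
3-192w+2420w^2-5376w^3-4528w^4+7680w^5+4800w^6=0 .
\end{equation}
The left side decreases on $(0,1/24)$, and its root there is $w_*\approx0.020843$. Then
\begin{equation}
z_*=\frac{5(1-2w_*)^2}{3-56w_*+124w_*^2+80w_*^3}\approx2.4329,\qquad
a_*=\frac{w_*}{\sqrt{z_*}}\approx0.013363,
\end{equation}
and Eq.~(\ref{q2}) gives $q_*\approx0.57800$. In the original variables,
\begin{equation}\label{star}
\alpha_*=\frac{2a_*}{q_*}\,Q^2\approx0.04624\,Q^2,\qquad\beta_*=\frac{q_*}{2Q}\approx\frac{0.28900}{Q}.
\end{equation}
These algebraic values replace the estimates $0.04601$ and $0.28935$ of Ref.~\cite{ZZZ}. Since $\Delta$ increases with $a$, we also have $y_-<\sqrt{z_*}<1.6$ for all $a<a_*$.

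\subsection{The region with a triple point}\label{s3b}

Fix $a<a_*$ and let $q_-<q<q_+$. The spinodal has maxima at $u_L<u_-$ and $u_S>u_+$. Between them is a minimum at $u_M\in(u_-,u_+)$, which is never stable. By Lemma~\ref{L1} we must decide when both $L$ and $S$ are strictly stable.

For $c=L,S$ define
\begin{equation}
\Psi_c(x;q)=G(x)-G(x_c)\qquad\text{at }(t,p)=(t_c(q),p_c(q)).
\end{equation}
The conditions $t_s'=\partial_u\Pi=0$ at $u_c$ give $dt_c/dq=-\chi(u_c)$ and $dp_c/dq=\epsilon(u_c)-\sigma(u_c)\chi(u_c)$. Inserting these in Eq.~(\ref{G}), we obtain
\begin{equation}\label{key}
\frac{\partial\Psi_c}{\partial q}=-\int_{x_c}^x\rho^n\,\phi_c(1/\rho)\,d\rho,\qquad
\phi_c(u)=\int_{u_c}^u\sigma'(\xi)\,[\chi(\xi)-\chi(u_c)]\,d\xi .
\end{equation}
We will need only the sign of this integral.

\emph{The point $S$.} Suppose that $\Psi_S(x;q)\le0$ for some $x\ne x_S$. Then $t_s>t_S$ somewhere between $x$ and $x_S$. Since $t_s\le t_S$ for $u\ge u_M$, we have $1/x<u_M<u_+$. So $x>x_S$, and this remains true when $q$ varies in $(q_-,q_+)$. As $\chi$ increases on $(0,u_S)$, we have $\phi_S>0$ there, and $\partial_q\Psi_S(x;q)<0$ throughout. Thus, if $S$ is not strictly stable at some $q$, it is unstable at all larger $q$.

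\emph{The point $L$.} Here $p_L=\int_0^{u_L}\sigma'(t_L-t_s)\,du>0$, so $G$ has a global minimizer. Suppose one of them is $x\ne x_L$. As above, $1/x>u_M>u_-$. Now $\chi$ is not monotonic at large $u$, so we must bound $1/x$.

The term $t\sigma+q\epsilon$ in $\Pi$ increases with $u$. Two black holes with the same $t>0$ and $p$ must therefore differ in $ay^2-y$ with the opposite sign, which gives $a(y_1+y_2)<1$. Hence $1/x<a^{-1/2}$. Next, $u\chi'/\chi=-1+2/(1+z)+2/(1+6w)$ is decreasing, so $\chi$ has a single maximum. Using $a<1/70$ and $y_L<1.6$,
\[
\chi(a^{-1/2})=\frac{2}{7\sqrt{a(1+a^2)}}>2.3>\frac{2y_L^{3/2}}{\sqrt{1+y_L^2}}>\chi(u_L).
\]
It follows that $\chi(u)>\chi(u_L)$ on $(u_L,a^{-1/2}]$ for every $q$ in the range. So $\phi_L>0$ there and $\partial_q\Psi_L(x;q)>0$. Thus, if $L$ is not strictly stable at some $q$, it is unstable at all smaller $q$.

\emph{The thresholds.} Near $q_-$ we have $t_L<t_S$, and near $q_+$ we have $t_S<t_L$. At some $q_0$ in between, the two maxima are equal. Both are then global maxima of $t_s$, hence strictly stable.

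At $q_+$ the point $S$ merges with $M$. There $t_s>t_S$ on one side, so the point is unstable, and it is also unstable for nearby $q$. Hence there is $q_2<q_+$ such that $S$ is strictly stable for $q<q_2$ and unstable for $q>q_2$. At $q_2$ it is stable, by taking the limit from below. The minimizers for $q\downarrow q_2$ accumulate at a second minimizer with $x\ge1/u_+$. So $S$ coexists with another phase, which makes it a \emph{critical end point}, and $q_2>q_0$. In the same way $L$ is strictly stable exactly for $q>q_1$, where $q_-<q_1<q_0$ and $q_1$ is a critical end point.

These thresholds are the unique solutions of
\begin{equation}\label{cep}
\Psi_c(x;q)=\partial_x\Psi_c(x;q)=0,\qquad x\ne x_c,
\end{equation}
with $c=L$ for $q_1$ and $c=S$ for $q_2$. Indeed, $t_s'$ has three simple zeros in $(0,u_0)$, so by Rolle's theorem $\partial_xG$ has at most five zeros, counted with multiplicity. A solution of Eq.~(\ref{cep}) accounts for all five: three at $x_c$, one at $x$, and one in between. Hence $x$ and $x_c$ are the global minimizers, and $\partial_x^2\Psi_c>0$ at $x$. Since also $\partial_q\Psi_c\ne0$, the implicit function theorem shows that $q_1$ and $q_2$ are analytic in $a$.

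Finally, Eq.~(\ref{pb}) gives $ap_c<1/6$, so every coexistence line obeys the vacuum bound $ap\le3/4$. With Lemma~\ref{L1} we have proved the following.

\begin{theorem}\label{T1}
Let $D=4$, $a=\alpha\beta/Q$ and $q=2\beta Q$. For $0<a<a_*$, Eqs.~(\ref{bd}) and (\ref{cep}) define analytic functions
\[
q_-(a)<q_1(a)<q_2(a)<q_+(a).
\]
\begin{enumerate}
\item[(a)] There are at most three critical points. There are three if and only if $a<a_*$ and $q_-<q<q_+$.
\item[(b)] A triple point exists if and only if $a<a_*$ and $q_1<q<q_2$. It is unique, and its three coexistence lines end at the origin and at the critical points $S$ and $L$.
\item[(c)] For all other $\alpha,\beta,Q>0$ the phase diagram is a single small/large line from the origin to a critical point. At $q=q_1$ and $q=q_2$ a second critical point lies on this line.
\end{enumerate}
\end{theorem}

The strips $q_-<q<q_1$ and $q_2<q<q_+$ therefore have three critical points but no triple point. Just above $q_-$ all three critical pressures are positive, because $p_M\to p_L>0$ and $S$ is stable. So the extra requirement $P_c>0$ imposed in Ref.~\cite{ZZZ} does not remove the discrepancy. Also, $\min G$ is continuous and the equilibrium radius increases with $T$. There is no zeroth order or reentrant transition for any $\alpha>0$.

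\subsection{The two ends of the region}

\emph{The limit $a\to0$.} Here $\Delta\to y^{-2}-1$, so $y_-\to1$ and $q_-\to1/\sqrt2$. Also $y_+\to\infty$ with $2ay_+^3<1$, so $q_+\to1$. Fix $q\in(1/\sqrt2,1)$. At a small fixed $w$, $t_s$ grows like $a^{-1/2}$, while $t_L$ stays bounded. Thus $S$ is the global maximum for small $a$, and $q_2\to1$.

To find $q_1$, write
\[
G=G_0+\frac ax-2at\ln x,\qquad
G_0=\int_0^x\big[(p+q)\rho^2+1-t\rho-q\sqrt{1+\rho^4}\,\big]d\rho .
\]
Any phase competing with $L$ has $x<1/u_-<1$. On $(0,1]$ the added terms are nonnegative and tend to zero pointwise, so $\inf_{(0,1]}G\to\min_{[0,1]}G_0$.

At $a=0$, beyond $u_L$, the spinodal passes one minimum and then grows without bound. Hence $G_0$ has only one stationary point in $(0,x_L)$, a maximum at some $x<1$. For small $a$ the point $L$ is therefore strictly stable if $G_0(x_L)<G_0(0)=0$, and unstable if $G_0(x_L)>0$.

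At $a=0$ the critical values are, with $z=y_L^2<1$,
\[
q=\frac{(1+z)^{3/2}}{\sqrt z\,(3+z)},\qquad t=\frac{4z^{1/4}}{3+z},\qquad p+q=\frac{1+3z}{\sqrt z\,(3+z)} .
\]
One integration by parts gives
\begin{equation}\label{G0}
G_0(x_L)=\frac{2x_L}{3(3+z)}\Big[2+z-(1+z)^{3/2}\int_0^1\frac{d\xi}{\sqrt{z+\xi^4}}\Big].
\end{equation}
By Eq.~(\ref{key}) this is strictly decreasing in $q$. Its zero is at $z\approx0.2796$, where $q\approx0.8347$. The limiting windows are thus
\begin{equation}
\text{three critical points: }\frac1{\sqrt8}<\beta Q<\frac12,\qquad
\text{triple point: }0.4173\ldots<\beta Q<\frac12 .
\end{equation}

\emph{The limit $a\to a_*$.} The double zero of $\Delta$ is nondegenerate and $\partial_a\Delta>0$. Hence $\delta=(u_+-u_-)/2$ scales as $(a_*-a)^{1/2}$. Put
\[
u=\frac{u_++u_-}2+\delta\,\xi,\qquad q=\frac{q_++q_-}2+\lambda\,\frac{q_+-q_-}2 .
\]
Then $\hat q-q=C\delta^3[3\xi-\xi^3-2\lambda+O(\delta)]$ with $C>0$. By Eqs.~(\ref{G}), (\ref{ts}) and (\ref{qhat}), $\Psi_c$ is a threefold integral of $\hat q-q$ with smooth positive weights. So $\Psi_c/\delta^6$ tends to a positive multiple of
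\[
\xi^6-15\xi^4+40\lambda\xi^3+(\text{a quadratic in }\xi).
\]
This is Griffiths' sextic model of a tricritical point \cite{Gri}, and we follow his analysis. Equation~(\ref{cep}) requires the sextic to equal
\[
(\xi-\xi_0)^4(\xi+2\xi_0)^2=\xi^6-6\xi_0^2\xi^4+4\xi_0^3\xi^3+\cdots .
\]
Thus $\xi_0^2=5/2$ and $\lambda=\pm\sqrt{10}/8$. These solutions are nondegenerate, so they persist for small $\delta$. By uniqueness they are $q_1$ and $q_2$. Both windows close like $(a_*-a)^{3/2}$, and
\begin{equation}
\lim_{a\to a_*}\frac{q_2-q_1}{q_+-q_-}=\frac{\sqrt{10}}8\approx0.395 .
\end{equation}

At $(a_*,q_*)$ itself, $t_s=t_*-k\eta^4+O(\eta^5)$ with $\eta=u-u_*$ and $k>0$. With $\vartheta=t-t_*$, the equation of state is
\begin{equation}
p-p_*=\sigma(u_*)\vartheta+\sigma'(u_*)\Big(\vartheta\eta+\frac k5\eta^5\Big)+O(\vartheta\eta^2,\eta^6).
\end{equation}
On the critical isotherm $|P-P_*|\propto|V-V_*|^5$. On the critical isochore the compressibility diverges as $\vartheta^{-1}$. For $\vartheta<0$ the bracket is odd in $\eta$, so the equal area law gives $\eta\simeq\pm(5|\vartheta|/k)^{1/4}$. Since $C_V=0$, the critical exponents are
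\begin{equation}
(\tilde\alpha,\tilde\beta,\tilde\gamma,\tilde\delta)=(0,\tfrac14,1,5).
\end{equation}
At every other stable critical point $\hat q'\neq0$, and the same expansion gives the Van der Waals values $(0,\frac12,1,3)$.

\section{Phase transitions in higher dimensions}\label{s4}

Two local minima of $G$ are always separated by a local maximum of $t_s$ with $t_s>t$. If $\hat q$ decreases on $m$ intervals within $A>0$, there are therefore at most $m+1$ locally stable black holes at any $T,P>0$. This also holds for $n=4$ with $q\le a$. We now determine $m$ from Eq.~(\ref{W}).

\subsection{Five dimensions, and eight or more}

For $n=3$, $A>0$ means $w<1/6$, and there
\[
W_3=(1-6w)(40-10z+4z^2)+6w(16+20z+4z^2)>0 .
\]
For $n\ge6$, $W_n$ is a quadratic in $w$ with $c_0>0$. It is positive provided that $3c_1^2<(n-1)(n-3)c_0c_2$. For $n=6$ this follows from
\[
5c_0c_2-c_1^2=15z^2(25z^2-156z+244)+(750z^2-8580z+30951),
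\]
in which both quadratics have negative discriminant. For $n\ge7$ we have $0<c_1<c_0$ coefficient by coefficient, and
\begin{align*}
4c_2-c_1&=12n^2-47n+45+(6n^2-71n+90)z+3(n-3)(n-5)z^2\\
&\ge304-113z+24z^2>0 .
\end{align*}
Hence $3c_1^2<12c_0c_2<(n-1)(n-3)c_0c_2$.

In all these cases $\hat q$ decreases from $\infty$ to $0$. There is exactly one critical point, and Lemma~\ref{L1} gives a single coexistence line.

\subsection{Six dimensions}

For $n=4$ we have $A=3(1-2w)^2$ and
\[
W_4=6(1-2w)\,(21-20ay+28ay^5+3y^8).
\]
The last factor is convex in $y$ and positive for $w\le1$. So $\hat q$ decreases for $w<1/2$ and on at most one further interval, which gives $m\le2$.

To prove that a triple point occurs, as seen numerically in Ref.~\cite{SMMH}, take $a\ge60$. The function $t_s+q\chi=u(6+4w)/(1+6w)$ is nondecreasing, so $t_s<\sqrt{2/a}<0.19$ for $w\le1/2$. On the other hand,
\[
t_s(1)=\frac{6+4a-2\sqrt2\,q}{1+6a}>0.19
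\]
for $q$ slightly above $a$. For large $q$, $t_s<0$ on all of $w\ge1/2$. At some $q>a$ the largest values of $t_s$ on $w\le1/2$ and on $w\ge1/2$ must then agree. They are attained at different points, since $t_s'=-q\chi'<0$ at $w=1/2$.

Both maxima are global, so Lemma~\ref{L1} gives a triple point. Its pressure is below that of the critical point with $w<1/2$. Equation~(\ref{pb}) then gives $ap<1/2$, within the vacuum bound $5/4$.

\subsection{Seven dimensions}

For $n=5$ we have $A>0$ everywhere, and $\hat q$ runs from $\infty$ to $0$. Write $W_5=12U$, where
\begin{equation}
U=(24-58w+84w^2)-(62w^2-9w-3)\,z+4(1-w)^2z^2 .
\end{equation}
We claim that for every $a>0$ the function $U(y)$ has exactly two zeros, both simple.

It is positive for small and for large $y$. At $w=1$ it equals $50(1-z)$, which is negative if $a<1$. At $z=4$ it equals $50(1-2w)(2+w)$, which is negative if $a\ge1$. So there are at least two zeros. For the upper bound, consider
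\[
E=y^8\frac{d}{dy}\frac{U}{y^7}=-12(14-29w+35w^2)-(6+9w)z+4(1-w)(3-5w)z^2 ,
\]
whose first term is always negative.

If $U=0$ at some $w<3/5$, then $4(1-w)^2z<62w^2-9w-3$, which forces $w>1/4$. Moreover,
\[
(6+9w)(1-w)-(3-5w)(62w^2-9w-3)=\tfrac52\big[(2w-1)^2(31w+6)+w(4w-1)\big]>0 .
\]
Together these give $4(1-w)(3-5w)z<6+9w$, so $E<0$ at such a zero. For $3/5\le w\le1$, $E<0$ term by term. For $w\ge1$,
\[
\frac{E}{w^2z^2}=4\Big(1-\frac1w\Big)\Big(5-\frac3w\Big)-\frac{12(14-29w+35w^2)}{w^2z^2}-\frac{6+9w}{w^2z}.
\]
Each of the three signed terms increases with $y$. For the second, this follows from $350w^2-319w+168>0$. Hence $E$ changes sign exactly once on $w\ge1$, at some $y_m$. Below $y_m$ every zero of $U$ is a downward crossing, so there is at most one. Above $y_m$, $U/y^7$ is increasing. This proves the claim.

Thus $\hat q$ has the same shape as in four dimensions with $a<a_*$. The argument of Sec.~\ref{s3b} applies, and no bound on $1/x$ is needed because $\chi$ now increases everywhere. For every $a>0$ there are $q_-<q_1<q_2<q_+$ such that a triple point exists exactly for $q_1<q<q_2$.

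If $a\le1$, then $U\le0$ at $w=1$, so $w_L<1$. Equation~(\ref{pb}) gives $ap_L<6/7$. The triple point lies below $p_L$, and hence within the vacuum bound $3/2$. We collect these results.

\begin{theorem}\label{T2}
Consider spherical BI AdS black holes in EGB gravity at fixed charge, with $\alpha,\beta,Q>0$ and $D\ge4$.
\begin{enumerate}
\item[(a)] At most three black holes are locally stable at any $T,P>0$. In particular, four black hole phases never coexist.
\item[(b)] For $D=5$ and $D\ge8$ there is exactly one critical point and one coexistence line.
\item[(c)] Triple points with $4\alpha<l^2$ occur for some parameters if and only if $D=4$, $6$ or $7$. In $D=7$, for every $\alpha\le(Q/\beta)^{2/5}$, they occur exactly on a nonempty open interval $q_1(a)<q<q_2(a)$.
\end{enumerate}
\end{theorem}

\section{Discussion and Conclusion}\label{s5}

We have obtained the complete equilibrium phase diagram of BI AdS black holes in 4D EGB gravity. The triple point found in Ref.~\cite{ZZZ} is unique, and it exists precisely between two curves of critical end points. The region with three critical points is strictly larger. The triple point window covers about $56\%$ of the larger window as $\alpha\to0$, and a fraction $\sqrt{10}/8$ near the common tip~(\ref{star}). At the tip the three phases merge in a tricritical point. The outer boundary~(\ref{bd}) is explicit, while the inner boundary is the unique solution of the transcendental equations~(\ref{cep}).

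In higher dimensions the known triple point in $D=6$ is joined by one in $D=7$, and by no other. As in $D=4$, it requires both corrections, since neither the Gauss-Bonnet-Maxwell \cite{WL} nor the Einstein-Born-Infeld \cite{ZZW} black hole shows one there.

Stability in this paper is thermodynamic stability within the static spherical family, and we have not examined dynamical perturbations. In $D=6$ with $q\le a$ we have only bounded the number of black hole phases. There the horizonless limit $r_+\to0$ competes with the black holes, and the phase diagram depends on whether that state is admitted.

\begin{thebibliography}{99}
\bibitem{HP} S.~W.~Hawking and D.~N.~Page, Commun.\ Math.\ Phys.\ {\bf 87}, 577 (1983).
\bibitem{Mal} J.~M.~Maldacena, Adv.\ Theor.\ Math.\ Phys.\ {\bf 2}, 231 (1998) [hep-th/9711200].
\bibitem{Wit} E.~Witten, Adv.\ Theor.\ Math.\ Phys.\ {\bf 2}, 505 (1998) [hep-th/9803131].
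\bibitem{KRT} D.~Kastor, S.~Ray and J.~Traschen, Class.\ Quant.\ Grav.\ {\bf 26}, 195011 (2009) [arXiv:0904.2765].
\bibitem{KM} D.~Kubiz\v n\'ak and R.~B.~Mann, JHEP {\bf 07}, 033 (2012) [arXiv:1205.0559].
\bibitem{AKMS} N.~Altamirano, D.~Kubiz\v n\'ak, R.~B.~Mann and Z.~Sherkatghanad, Class.\ Quant.\ Grav.\ {\bf 31}, 042001 (2014) [arXiv:1308.2672].
\bibitem{TWM} M.~Tavakoli, J.~Wu and R.~B.~Mann, arXiv:2207.03505.
\bibitem{WL} S.~W.~Wei and Y.~X.~Liu, Phys.\ Rev.\ D {\bf 90}, 044057 (2014) [arXiv:1402.2837].
\bibitem{FKMS} A.~M.~Frassino, D.~Kubiz\v n\'ak, R.~B.~Mann and F.~Simovic, JHEP {\bf 09}, 080 (2014) [arXiv:1406.7015].
\bibitem{GL} D.~Glavan and C.~Lin, Phys.\ Rev.\ Lett.\ {\bf 124}, 081301 (2020) [arXiv:1905.03601].
\bibitem{LP} H.~L\"u and Y.~Pang, Phys.\ Lett.\ B {\bf 809}, 135717 (2020) [arXiv:2003.11552].
\bibitem{HKMP} R.~A.~Hennigar, D.~Kubiz\v n\'ak, R.~B.~Mann and C.~Pollack, JHEP {\bf 07}, 027 (2020) [arXiv:2004.09472].
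\bibitem{BI} M.~Born and L.~Infeld, Proc.\ Roy.\ Soc.\ Lond.\ A {\bf 144}, 425 (1934).
\bibitem{GKM} S.~Gunasekaran, D.~Kubiz\v n\'ak and R.~B.~Mann, JHEP {\bf 11}, 110 (2012) [arXiv:1208.6251].
\bibitem{ZZW} D.~C.~Zou, S.~J.~Zhang and B.~Wang, Phys.\ Rev.\ D {\bf 89}, 044002 (2014) [arXiv:1311.7299].
\bibitem{SMMH} Z.~Sherkatghanad, B.~Mirza, Z.~Mirzaiyan and S.~A.~Hosseini Mansoori, arXiv:1412.5028.
\bibitem{YGWL} K.~Yang, B.~M.~Gu, S.~W.~Wei and Y.~X.~Liu, Eur.\ Phys.\ J.\ C {\bf 80}, 662 (2020) [arXiv:2004.14468].
\bibitem{ZZZ} C.~M.~Zhang, D.~C.~Zou and M.~Zhang, Phys.\ Lett.\ B {\bf 811}, 135955 (2020) [arXiv:2012.06162].
\bibitem{YB} P.~K.~Yerra and C.~Bhamidipati, arXiv:2207.10612.
\bibitem{Wil} D.~L.~Wiltshire, Phys.\ Rev.\ D {\bf 38}, 2445 (1988).
\bibitem{LW} R.~Li and J.~Wang, arXiv:2304.03425.
\bibitem{Gri} R.~B.~Griffiths, J.\ Chem.\ Phys.\ {\bf 60}, 195 (1974).
\end{thebibliography}
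\end{document}
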